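\documentclass[12pt]{amsart}
\usepackage{a4wide,mathtools,amsthm,amssymb,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\Lf}{\mathcal{L}}
\newcommand{\og}{\mathrm{OptGeo}}
\newcommand{\Mid}{\mathrm{Mid}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\spt}{\mathrm{spt}\,}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\begin{document}
\title[$CD(K,N)$-spaces with infinite fundamental group]{Positively curved $CD(K,N)$-spaces\\ with infinite fundamental group}
\author{Claude}
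\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct compact $CD(K,N)$-spaces with $K>0$ and infinite fundamental group, and show that the $CD(K,N)$-condition does not lift to finite covers. In contrast, we prove that Bochner's vanishing theorem for the first Betti number holds in every $CD(K,N)$-space with $K>0$ and $N<\infty$.
\end{abstract}
\maketitle

\section{Introduction}
Let $M$ be a complete Riemannian manifold with $\mathrm{Ric}\ge K>0$ and dimension at most $N$. The theorem of Myers \cite{Myers} has two conclusions:
\[
\mathrm{diam}(M)\le\pi\sqrt{(N-1)/K}\qquad\text{and}\qquad \pi_1(M)\text{ is finite.}
\]
The second one is obtained by applying the first to the universal cover. In particular the first Betti number of $M$ vanishes, which Bochner \cite{Bochner} proved by a different method.

Lott and Villani \cite{LV} and Sturm \cite{Sturm} used optimal mass transportation to extend these hypotheses to metric measure spaces. The resulting curvature-dimension condition $CD(K,N)$ is recalled in Section \ref{sec:ricci}. The diameter bound holds in all $CD(K,N)$-spaces \cite{Sturm}. The finiteness of the fundamental group was proved by Bacher and Sturm \cite[Theorem 7.10]{BS} for semi-locally simply connected spaces in which geodesics do not branch. By \cite{CM,EKS} their argument extends to the essentially non-branching spaces of Rajala and Sturm \cite{RS}. For $RCD(K,N)$-spaces no topological assumption is needed, by the work of Mondino and Wei \cite{MW} and of Wang \cite{Wang}.

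A basic problem of the theory is to decide which results survive when geodesics are allowed to branch. Schultz \cite{Schultz} showed that optimal transport maps exist in the class of very strict $CD(K,\infty)$-spaces, which contains branching spaces, and asked how far this class is from that of all $CD(K,\infty)$-spaces. Magnabosco \cite{Mag1,Mag2} then found $CD$-spaces of non-constant dimension in which optimal maps need not exist. Branching also occurs in positive curvature, as shown by Ohta \cite{Ohta}. As for the fundamental group, the results quoted above rest on the local-to-global property of the curvature bound, and Rajala \cite{Rajala} showed that this property fails in branching spaces. His example does not tell what happens for a space that covers a global $CD(K,N)$-space.

We show that the second conclusion of Myers' theorem is false for $CD(K,N)$-spaces.

\begin{theorem}\label{thm:main}
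For every $N>6$ there is a compact geodesic $CD(N-1,N)$-space with infinite fundamental group. Moreover, for every odd $n\ge3$ and every $N>n^2+n-1$ there is a compact geodesic $CD(N-1,N)$-space whose fundamental group is the affine symmetric group $\Z^{n-1}\rtimes\Sn$.
\end{theorem}

The examples are smooth manifolds with boundary, the first one of dimension six. The distance comes from a continuous Finsler norm that is not strictly convex, and the measure has a smooth positive density in the interior. The same construction shows that, for every value of $K$, the curvature bound can be lost on a finite cover.

\begin{theorem}\label{thm:cover}
For all $K,K'\in\R$ and $N>6$ there is a compact geodesic $CD(K,N)$-space with a connected six-sheeted cover which, with the lifted distance and measure, is not a $CD(K',\infty)$-space.
\end{theorem}

Normed spaces, the basic examples of branching $CD$-spaces, are limits of non-branching ones. The spaces of Theorem \ref{thm:main} cannot be approximated in this way within positive curvature, even if the constants are allowed to change.

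\begin{corollary}\label{cor:approx}
Each space constructed for Theorem \ref{thm:main} has a Gromov--Hausdorff neighbourhood that contains no essentially non-branching $CD(K',N')$-space, for any $K'>0$ and $N'<\infty$.
\end{corollary}

Positive curvature still restricts the fundamental group: Bochner's theorem needs no assumption on branching.

\begin{theorem}\label{thm:bochner}
Let $(X,d,\m)$ be a $CD(K,N)$-space with $K>0$ and $1<N<\infty$. Then every continuous map $X\to\R/\Z$ is homotopic to a constant. In particular, if $X$ is semi-locally simply connected, then $\pi_1(X)$ has finite abelianisation.
\end{theorem}

We do not know whether our examples satisfy the very strict condition of \cite{Schultz,Schultz2} with a positive constant, and all of their fundamental groups are virtually abelian. This leaves two questions open.

\begin{question}
Does a very strict $CD(K,N)$-space with $K>0$ and $N<\infty$ have finite fundamental group?
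\end{question}

\begin{question}
Is the fundamental group of a compact, semi-locally simply connected $CD(0,N)$-space virtually abelian?
\end{question}

Our spaces are quotients of $\mathbb T^{n-1}\times[-1,1]\times S$ by a free action of the symmetric group $\Sn$. Here $S$ has positive Ricci curvature, the interval carries a strictly log-concave weight, and the distance is of $\ell^\infty$-type. Only transports in the torus directions see no positive curvature. For these, the midpoints can be moved at no cost inside slices of the form $[-1,1]\times S$. Each slice meets its own mirror image along a hypersurface, and this prevents a symmetric optimal transport from moving the whole slice by a translation. So on each slice either the velocity varies, or there is unused room into which the midpoints can spread. A Poincar\'e inequality turns this alternative into a uniform gain in entropy.

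The use of the $\ell^\infty$-norm to displace midpoints comes from Rajala \cite{Rajala}. The perturbation of the cost by a small strictly convex term is in the spirit of Ambrosio, Kirchheim and Pratelli \cite{AKP}, and the Jacobian computation is an adaptation of that of Cordero-Erausquin, McCann and Schmuckenschl\"ager \cite{CMS}. To pass from short transports to long ones we use the repeated replacement of midpoints from \cite{BS} and the separation of geodesics by length from \cite{Rajala2}.

\section{Preliminaries}
All metric measure spaces $(X,d,\m)$ are complete and separable, with $\m$ locally finite and $\spt\m=X$. A $CD(K,N)$-space with $K>0$ and $N<\infty$ is compact and geodesic \cite{Sturm}, so we give the definitions for compact geodesic spaces only. Geodesics of $(X,d)$ are minimising and have constant speed on $[0,1]$, and $e_t(\gamma)\coloneqq\gamma_t$.

\subsection{Optimal mass transportation}
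A coupling of two probability measures $\mu_0,\mu_1$ is \emph{optimal} if it minimises the integral of $d^2$, and the minimum is $W_2^2(\mu_0,\mu_1)$. We write $\og(\mu_0,\mu_1)$ for the compact set of probability measures $\pi$ on geodesics for which $(e_0,e_1)_\#\pi$ is an optimal coupling. The $W_2$-geodesics are exactly the curves $\mu_t=(e_t)_\#\pi$, and the measures $\mu_{1/2}$ so obtained are the \emph{midpoints} of $\mu_0$ and $\mu_1$. They form a convex set. For these facts, and for Kantorovich duality and cyclical monotonicity, see \cite{Villani}.

We need two classical results. The first is the marriage theorem for measures.

\begin{lemma}[Strassen]\label{lem:hall}
Let $E$ and $Y$ be compact metric spaces with finite Borel measures $\lambda$ and $\m$, and let $\mathcal R\subset E\times Y$ be closed. Suppose that $\lambda(A)\le\m(\mathcal R(A))$ for all compact $A\subset E$, where $\mathcal R(A)$ is the set of points related to some point of $A$. Then there is a measure on $\mathcal R$ whose first marginal is $\lambda$ and whose second marginal is at most $\m$.
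\end{lemma}

For equal masses this is \cite[Theorem 11]{Strassen}. In general one adds to $E$ an isolated point of mass $\m(Y)-\lambda(E)$ that is related to all of $Y$. The second result is Mather's shortening lemma.

\begin{lemma}[{\cite[Corollary 8.2]{Villani}}]\label{lem:mather}
Let $(M,d_M)$ be a complete Riemannian manifold and $Y\subset M$ compact. Let $L\colon TM\to\R$ be smooth and uniformly superlinear, with positive definite Hessian on the fibres, and let $c$ be its minimal action in time one. There is $C$ such that, whenever two action-minimising curves with endpoints in $Y$ satisfy
\[
c(\gamma_0,\gamma_1)+c(\gamma_0',\gamma_1')\le c(\gamma_0,\gamma_1')+c(\gamma_0',\gamma_1),
\]
we have $\sup_r d_M(\gamma_r,\gamma_r')\le C\,d_M(\gamma_t,\gamma_t')/\min\{t,1-t\}$ for all $t\in(0,1)$.
\end{lemma}

\subsection{Ricci curvature bounds}\label{sec:ricci}
For a finite measure $\mu=\rho\m+\mu^s$ with $\mu^s\perp\m$, and for $N>1$, put
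\[
U_N(\mu)\coloneqq\int\rho^{1-1/N}\dd\m .
\]
This is the R\'enyi entropy with its sign reversed. It is monotone, concave, homogeneous of degree $1-1/N$, weakly upper semicontinuous and continuous in total variation. For $K>0$ and $\theta\ge0$ let
\[
\sigma_{K,N}^{(t)}(\theta)\coloneqq\frac{\sin(t\theta\sqrt{K/N})}{\sin(\theta\sqrt{K/N})},\qquad
\tau_{K,N}^{(t)}(\theta)\coloneqq t^{1/N}\sigma_{K,N-1}^{(t)}(\theta)^{1-1/N}.
\]
Here $\sigma_{K,N}^{(t)}(\theta)=t$ if $K\theta^2=0$ and $\sigma_{K,N}^{(t)}(\theta)=\infty$ if $K\theta^2\ge N\pi^2$. For $K<0$ one uses $\sinh$ and $|K|$.

\begin{definition}
$(X,d,\m)$ is a $CD(K,N)$-space if for all probability measures $\mu_0=\rho_0\m$ and $\mu_1=\rho_1\m$ there is $\pi\in\og(\mu_0,\mu_1)$ such that
\begin{equation}\label{eq:CD}
U_{N'}(\mu_t)\ge\int\tau_{K,N'}^{(1-t)}(d(\gamma_0,\gamma_1))\rho_0(\gamma_0)^{-1/N'}+\tau_{K,N'}^{(t)}(d(\gamma_0,\gamma_1))\rho_1(\gamma_1)^{-1/N'}\dd\pi(\gamma)
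\end{equation}
for all $t\in[0,1]$ and all $N'\ge N$.
\end{definition}

Letting $N'\to\infty$ in \eqref{eq:CD} shows that $\mu_t\ll\m$. In \cite{Sturm} the coupling on the right need not come from the same $\pi$ as the geodesic; our proofs apply with either convention. The condition $CD(K,\infty)$ asks instead that
\[
\Ent(\mu_t)\le(1-t)\Ent(\mu_0)+t\,\Ent(\mu_1)-\tfrac K2t(1-t)W_2^2(\mu_0,\mu_1),
\]
where $\Ent(\rho\m)=\int\rho\log\rho\dd\m$ and $\Ent=\infty$ for measures that are not absolutely continuous. Multiplying the distance by $r>0$ replaces $K$ by $K/r^2$ in both conditions.

\subsection{The spaces}\label{sec:spaces}
Fix an odd integer $n\ge3$ and a closed connected Riemannian manifold $S$ of positive Ricci curvature on which $\Sn$ acts freely by isometries. Multiplying each permutation matrix by its sign embeds $\Sn$ in $SO(n)$. Thus we may take $S=SO(n)$ or $S=SU(n)$, with a bi-invariant metric and the action by left translations. Fix also a number $N>D\coloneqq n+\dim S$, and put
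\[
\alpha\coloneqq\frac{N-D}2,\qquad\delta\coloneqq\frac1{20n}.
\]

For $y\in\R^n$ let $s(y)\coloneqq y_1+\dots+y_n$, and define
\[
\Lambda\coloneqq\{y\in\Z^n:s(y)=0\},\qquad M\coloneqq(\R^n/\Lambda)\times S,\qquad Y\coloneqq\{(y,\xi)\in M:|s(y)|\le1\}.
\]
We denote by $d_M$, $\vol$, $\exp$ and $\nabla$ the objects of the Riemannian product $M$. On the compact set $Y$ we use the distance and the measure
\[
d((y,\xi),(y',\xi'))\coloneqq\max\Big\{\min_{k\in\Lambda}\|y'-y-k\|_\infty,\ d_S(\xi,\xi')\Big\},\qquad
\m\coloneqq e^{-\eta\Psi}h(s)\,\vol,
\]
where $0\le\eta\le n^{-2}$ and
\[
h(s)\coloneqq\cos^\alpha(\pi s/2),\qquad\Psi(y)\coloneqq\sum_{i<j}\cos2\pi(y_i-y_j).
\]
The parameter $\eta$ is needed only for Theorem \ref{thm:cover}. The function $s$ is affine along Riemannian geodesics, so those with endpoints in $Y$ stay in $Y$. In particular $(Y,d)$ is geodesic.

The group $\Sn$ acts on $Y$ by permuting the coordinates of $y$ and acting on $S$ at the same time. This action is free and preserves $d$ and $\m$. The word \emph{invariant} always refers to it. Our space is
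\[
X\coloneqq Y/\Sn,
\]
with the quotient distance and the push-forward of $\m$.

For a tangent vector $\zeta=(v_1,\dots,v_n,w)\in\R^n\times T_\xi S$ we write
\[
v_0\coloneqq|w|,\qquad v\coloneqq(v_0,v_1,\dots,v_n),\qquad\dot s\coloneqq v_1+\dots+v_n .
\]
Then $d(z,\exp_z\zeta)=\|v\|_\infty$ for small $\zeta$.

For $1\le j\le n$, a \emph{$j$-slice} is a set $\Lf=Y\cap((y+\R e_j)\times S)$, where $e_j$ is here the $j$th coordinate vector. Using $s$ as a coordinate, we identify $\Lf$ with the Riemannian product $[-1,1]\times S$. The $j$-slices partition $Y$ and are parametrised by $(y_r)_{r\ne j}\in\R^{n-1}/\Z^{n-1}$. The measure $h\,\vol$ is the product of the Lebesgue measure on this torus and of $\m_\Lf\coloneqq h(s)\dd s\otimes\vol_S$.

\section{The Main Theorem}
Theorem \ref{thm:main} will follow from the next statement.

\begin{theorem}\label{thm:CD}
There are $K,\eta_0>0$ such that $X$ is a $CD(K,N)$-space for all $\eta\in[0,\eta_0]$.
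\end{theorem}

The main work is to treat short transports of nearly constant length. Since the supports of the measures are not assumed to be small, no local-to-global property will be needed afterwards.

\begin{proposition}\label{prop:mid}
There are $\kappa,\eta_0,\ell_0>0$ with the following property. Let $\eta\le\eta_0$ and $0<\ell\le\ell_0$. Let $\mu_0,\mu_1$ be invariant probability measures on $Y$, all of whose optimal couplings are concentrated on $\{\ell<d<(1+\delta)\ell\}$. Then they have an invariant midpoint $\nu$ such that
\begin{equation}\label{eq:mid}
U_{N'}(\nu)\ge e^{\kappa\ell^2/N'}\,\frac{U_{N'}(\mu_0)+U_{N'}(\mu_1)}2\qquad\text{for all }N'\ge N.
\end{equation}
\end{proposition}

In this section the constants $c,C,c_i,C_i$ depend only on $n$, $S$ and $N$. We will use the following Poincar\'e inequality on a slice.

\begin{lemma}\label{lem:poincare}
Let $f$ be Lipschitz on $[-1,1]\times S$. Suppose that, for some $|s_0|\le1/2$, the function $f(s_0,\cdot)$ vanishes on a set $Z$ with $\vol_S(Z)\ge\vol_S(S)/2$. Then
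\[
\int f^2\dd\m_\Lf\le C\int|\nabla f|^2\dd\m_\Lf .
\]
\end{lemma}

\begin{proof}
If $t$ lies between $s_0$ and $s$, then $h(s)\le h(t)/h(1/2)$. For $\xi\in Z$, the Cauchy--Schwarz inequality therefore gives
\[
f(s,\xi)^2h(s)\le C\int_{-1}^1|\partial_tf(t,\xi)|^2h(t)\dd t .
\]
This proves the claimed bound for the integral over $[-1,1]\times Z$. The Poincar\'e inequality of $S$ gives $\int_Sf^2\le C\int_Zf^2+C\int_S|\nabla f|^2$ for each fixed $s$. We multiply this by $h(s)$ and integrate.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mid}]
We take $\ell_0$ small compared with $1/n$ and with the injectivity radius of $M$. Let $0<\epsilon\le\delta\ell/2$.

{\bf Step 1:} We replace $d^2$ by a smooth cost. Let $G$ be the convolution of $\|\cdot\|_\infty^2$ on $\R^{n+1}$ with the product of $n+1$ copies of an even smooth probability density supported in $[-\epsilon,\epsilon]$. Then $G$ is smooth, convex, symmetric, and even in each variable. Hence it is nondecreasing in the absolute value of each variable. Also
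\begin{equation}\label{eq:G}
\|u\|_\infty^2\le G(u)\le(\|u\|_\infty+\epsilon)^2 .
\end{equation}
The Lagrangian
\[
L(\zeta)\coloneqq G(v)+\epsilon|\zeta|^2
\]
is smooth on $TM$, because $G$ is even in $v_0$. Its Hessian $Q$ on the fibres satisfies $Q\ge2\epsilon I$. Since $L$ is preserved by parallel transport, its extremals are the Riemannian geodesics. Let $c_\epsilon$ be its minimal action in time one. By \eqref{eq:G}, $c_\epsilon\to d^2$ uniformly on $Y\times Y$ as $\epsilon\to0$. For two points at $d$-distance at most $10\ell_0$, the short Riemannian geodesic realises each of $d$, $d_M$ and $c_\epsilon$.

Let $q^\epsilon$ be a $c_\epsilon$-optimal coupling of $\mu_0$ and $\mu_1$. By averaging we may assume that it is invariant. Put
\[
\Gamma\coloneqq\spt q^\epsilon\cap\{\ell\le d\le(1+\delta)\ell\}.
\]
Every limit point of $q^\epsilon$ is an optimal coupling, so our assumption gives
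\begin{equation}\label{eq:mass}
q^\epsilon(\Gamma)\to1\qquad\text{as }\epsilon\to0 .
\end{equation}

Let $E\subset Y$ be the set of Riemannian midpoints of the pairs in $\Gamma$. It is compact and invariant. By cyclical monotonicity and Lemma \ref{lem:mather}, each $z\in E$ comes from only one pair. Let $\zeta(z)$ be the velocity at $z$ of the corresponding geodesic, and put
\[
T_t(z)\coloneqq\exp_z(t\zeta(z))\quad\text{for }|t|\le\tfrac12,\qquad T_\pm\coloneqq T_{\pm1/2}.
\]
By the same lemma, $\zeta$ is Lipschitz on $E$ and $T_t$ is bi-Lipschitz on $E$ for $|t|<1/2$. These Lipschitz constants may depend on $\epsilon$. The field $\zeta$ is equivariant on $E$, and $\ell\le\|v\|_\infty\le(1+\delta)\ell$ there. We extend $\zeta$ to a Lipschitz vector field on $M$.

For almost every $z\in E$ let $J_t(z)$ be the Jacobian of $T_t$ with respect to $\m$, write $J_\pm\coloneqq J_{\pm1/2}$, and set
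\[
\bar J\coloneqq\bigg(\frac{J_-^{1/N}+J_+^{1/N}}2\bigg)^N .
\]

\begin{lemma}\label{lem:jacobian}
There is a measurable function $\beta\ge0$ on $E$ such that the following hold at almost every $z\in E$, with $\Theta\coloneqq\min\{1,\beta^2\}+v_0^2+\dot s^2$.
\begin{enumerate}
\item[(i)] $\bar J\le\exp(-c_1\Theta+C_1\eta\ell^2)$.
\item[(ii)] If $v_0$ and $|v_j|$ are less than $(1-9\delta)\ell$, then $|\nabla_e\zeta|\le\beta|e|$ for every vector $e$ tangent to the $j$-slice through $z$.
\end{enumerate}
\end{lemma}

The proof is given at the end of this section. Note that $\Theta\le2$ for small $\ell_0$. We may assume that $c_1\le1/2$.

{\bf Step 2:} We prove a Lipschitz estimate that is independent of $\epsilon$. Let $z=(y,\xi)$ and $z'=(y+(a_1,\dots,a_n),\xi')$ be points of $E$, and let $v,v'$ correspond to $\zeta(z),\zeta(z')$. Put
\[
a_0\coloneqq d_S(\xi,\xi'),\qquad a\coloneqq(a_0,\dots,a_n),\qquad I\coloneqq\{0\}\cup\{r:a_r\ne0\}.
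\]
We claim that there is $C_0\ge1$ such that
\begin{equation}\label{eq:lip}
|a|\le\delta\ell\ \text{ and }\ \max_{r\in I}\big(|v_r|+|v_r'|\big)\le(2-8\delta)\ell
\quad\Longrightarrow\quad\|v-v'\|_\infty\le C_0|a| .
\end{equation}

Let $u^+,u^-\in\R^{n+1}$ correspond to the velocities of the short geodesics from $T_-z$ to $T_+z'$ and from $T_-z'$ to $T_+z$. With $\bar v\coloneqq(v+v')/2$ we have $u_r^\pm=\bar v_r\pm a_r$ for $r\ge1$ and $u_0^\pm\le\bar v_0+a_0$. Thus $|u_r^\pm|\le(1-3\delta)\ell$ for $r\in I$, and $u_r^\pm=\bar v_r$ for $r\notin I$. Let $\Pi$ be the projection that sets the coordinates in $I$ to zero.

If $\|\Pi\bar v\|_\infty\le(1-2\delta)\ell$, then \eqref{eq:G} gives $G(u^\pm)\le\ell^2\le\min\{G(v),G(v')\}$. Otherwise, since $2\epsilon\le\delta\ell$, the coordinates in $I$ do not affect the maximum in the convolution defining $G(u^\pm)$ or $G(\Pi\bar v)$. Then
\[
G(u^\pm)=G(\Pi\bar v)\le\tfrac12\big(G(\Pi v)+G(\Pi v')\big)\le\tfrac12\big(G(v)+G(v')\big).
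\]
In both cases $G(u^+)+G(u^-)\le G(v)+G(v')$. The $c_\epsilon$-monotonicity of $\Gamma$ now yields
\[
|v|^2+|v'|^2\le|u^+|^2+|u^-|^2 .
\]
This is the hypothesis of Lemma \ref{lem:mather} for the Lagrangian $|\zeta|^2$, which does not involve $\epsilon$. Hence $d_M(T_\pm z,T_\pm z')\le C|a|$, and \eqref{eq:lip} follows.

{\bf Step 3:} For a compact set $A\subset E$, let $\Mid(A)$ be the compact set of all $d$-midpoints in $Y$ of the pairs $(T_-z,T_+z)$ with $z\in A$. It contains $A$. We prove that
\begin{equation}\label{eq:room}
\ell^2\m(A)\le C_2\Big(\m(\Mid(A)\setminus A)+\int_A\Theta\dd\m\Big).
\end{equation}

On the part of $A$ where $v_0\ge\ell/2$ or $|\dot s|\ge\ell/2$ we have $\Theta\ge\ell^2/4$, so this part satisfies the required bound. At any other point of $A$ there is $i\ge1$ with $|v_i|\ge\ell$. There is also $j\ge1$ with $|v_j|\le(1-10\delta)\ell$. Indeed, otherwise each of $v_1,\dots,v_n$ would be within $10\delta\ell$ of $\ell$ or $-\ell$. As $n$ is odd, this would give $|\dot s|\ge\ell-10n\delta\ell=\ell/2$. It therefore suffices to estimate, for fixed $i\ne j$, the measure of
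\[
A_{ij}\coloneqq\{z\in A:|v_i|\ge\ell,\ |v_j|\le(1-10\delta)\ell,\ v_0\le\ell/2\}.
\]

Define
\[
F\coloneqq\Big(\min\big\{|v_i|-(1-\delta)\ell,\ (1-9\delta)\ell-|v_j|,\ (1-9\delta)\ell-v_0\big\}\Big)_+ .
\]
Then $F\le2\delta\ell$ on $E$ and $F\ge\delta\ell$ on $A_{ij}$. Put $\theta\coloneqq1/(4C_0)$. Let $\Lf$ be a $j$-slice that meets $A$, let $d_\Lf$ be its Riemannian product distance, and define on $\Lf$ the $1$-Lipschitz function
\[
f(p)\coloneqq\max_{z\in A\cap\Lf}\big(\theta F(z)-d_\Lf(p,z)\big)_+ .
\]
It has the following three properties.

\emph{(a) $f=\theta F$ on $A\cap\Lf$.} We need $\theta F(z)-d_\Lf(z,z')\le\theta F(z')$ for $z,z'\in A\cap\Lf$. This is clear unless $F(z)>0$ and $d_\Lf(z,z')<\delta\ell/2$. In that case \eqref{eq:lip} applies with $I\subset\{0,j\}$, and gives $|F(z)-F(z')|\le C_0d_\Lf(z,z')$.

\emph{(b) $\{f>0\}\subset\Mid(A)$.} If $f(p)>0$, there is $z\in A\cap\Lf$ with $F(z)>0$ and $d_\Lf(p,z)<\delta\ell/2$. In the coordinate $y_j$ and in the factor $S$, the point $p$ is within $(1-9\delta)\ell/2+\delta\ell/2\le\ell/2$ of $T_\pm z$. Its other coordinates are those of $z$. Thus $d(p,T_\pm z)\le d(T_-z,T_+z)/2$.

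\emph{(c) $f$ satisfies the hypothesis of Lemma \ref{lem:poincare}.} This is where the invariance is used. Along $\Lf$ we have $y_j-y_i=s+\text{const}$, so $y_j-y_i\in\Z$ at some level $s_0\in[-1/2,1/2]$. Let $g$ be the transposition of $i$ and $j$. At this level $gy-y\in\Lambda$, so $g$ maps the point $p=(s_0,\xi)$ of $\Lf$ to the point $(s_0,g\xi)$ of the same slice. It suffices to show that $f(p)$ and $f(gp)$ are never both positive.

Suppose that they are. Then there are $z,z'\in A\cap\Lf$ with $F(z),F(z')>0$ such that $d_\Lf(p,z)$ and $d_\Lf(gp,z')$ are less than $2\theta\delta\ell$. The point $gz'$ belongs to $E$. It differs from $p$ only in $y_i$ and in $S$, while $z$ differs from $p$ only in $y_j$ and in $S$. Hence the displacement $a$ from $z$ to $gz'$ has $I\subset\{0,i,j\}$ and $|a|<\delta\ell/C_0$. The vector $v''$ of $\zeta(gz')$ is the vector $v'$ of $\zeta(z')$ with the entries $i$ and $j$ exchanged. Since $F(z),F(z')>0$, the numbers $v_0$, $|v_j|$ and $|v_i''|=|v_j'|$ are less than $(1-9\delta)\ell$. So \eqref{eq:lip} applies to $z$ and $gz'$, and gives $|v_i-v_i''|<\delta\ell$. But $|v_i|>(1-\delta)\ell$ and $|v_i''|<(1-9\delta)\ell$. This contradiction proves (c).

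The gradients of two Lipschitz functions agree almost everywhere on the set where the functions agree. By (a), Lemma \ref{lem:jacobian}(ii) and Fubini's theorem, for almost every slice we thus have $|\nabla f|^2\le\min\{1,\beta^2\}\le\Theta$ almost everywhere on $A\cap\Lf$. By (b), $\nabla f=0$ almost everywhere outside $\Mid(A)$. On the remaining set we use $|\nabla f|\le1$. Lemma \ref{lem:poincare} gives
\[
(\theta\delta\ell)^2\m_\Lf(A_{ij})\le\int f^2\dd\m_\Lf\le C\Big(\m_\Lf(\Mid(A)\setminus A)+\int_A\Theta\dd\m_\Lf\Big).
\]
We integrate the outer terms over the $j$-slices, use $|\eta\Psi|\le1$, and sum over $i\ne j$. This proves \eqref{eq:room}.

{\bf Final step:} Put $\kappa\coloneqq\min\{1,c_1/(8C_2)\}$ and $\eta_0\coloneqq\min\{n^{-2},\kappa/C_1\}$, and let $H\coloneqq e^{\kappa\ell^2}\bar J$. By Lemma \ref{lem:jacobian}(i),
\[
H\le e^{2\kappa\ell^2}e^{-c_1\Theta}\le1+4\kappa\ell^2-\tfrac12c_1\Theta .
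\]
Together with \eqref{eq:room} this gives $\int_AH\dd\m\le\m(\Mid(A))$ for all compact $A\subset E$. By Lemma \ref{lem:hall} and disintegration there are probability measures $\nu_z$ on $\Mid(\{z\})$ such that
\[
\int_E\nu_z\,H(z)\dd\m(z)=\chi\m\qquad\text{with }0\le\chi\le1 .
\]
Where this does not determine $\nu_z$, we take the Dirac mass at $z$.

Let $\bar\mu=\rho\m+\bar\mu^s$ be the image of $q^\epsilon|_\Gamma$ under the Riemannian midpoint map, and put $\nu^\epsilon\coloneqq\int\nu_z\dd\bar\mu(z)$. Fix $N'\ge N$ and write $p\coloneqq1-1/N'$. Let $\mathbb E$ denote conditional expectation given $x$ for the finite measure $H(z)\dd\nu_z(x)\dd\m(z)$. Then $\nu^\epsilon\ge\chi\,\mathbb E[\rho/H]\,\m$. Since $\chi^p\ge\chi$, Jensen's inequality gives
\[
U_{N'}(\nu^\epsilon)\ge\int\chi\,\mathbb E[(\rho/H)^p]\dd\m=\int_E\rho^pH^{1/N'}\dd\m
\ge e^{\kappa\ell^2/N'}\int_E\rho^p\,\frac{J_-^{1/N'}+J_+^{1/N'}}2\dd\m .
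\]
The last step is the monotonicity of power means.

The Lipschitz maps $T_\pm$ send null sets, and the sets $\{J_\pm=0\}$, to null sets. By the area formula, the absolutely continuous part of $(T_\pm)_\#\bar\mu$ has density $\sum\rho(z)/J_\pm(z)$ at $x$, the sum being over the preimages $z\in E$ of $x$. As $r\mapsto r^p$ is subadditive, the area formula also gives $U_{N'}((T_\pm)_\#\bar\mu)\le\int_E\rho^pJ_\pm^{1/N'}\dd\m$. Hence
\begin{equation}\label{eq:eps}
U_{N'}(\nu^\epsilon)\ge e^{\kappa\ell^2/N'}\,\frac{U_{N'}((T_-)_\#\bar\mu)+U_{N'}((T_+)_\#\bar\mu)}2 .
\end{equation}

Now let $\epsilon\to0$. By \eqref{eq:mass}, $(T_-)_\#\bar\mu\to\mu_0$ and $(T_+)_\#\bar\mu\to\mu_1$ in total variation. Along a subsequence, the distribution of $(T_-z,x,T_+z)$ under $\mathrm d\nu_z(x)\dd\bar\mu(z)$ converges to a probability measure on $Y^3$. Under the limit, the outer points form an optimal coupling and the middle point is a $d$-midpoint of them. So $\nu^\epsilon$ converges to a midpoint $\nu$ of $\mu_0$ and $\mu_1$, and \eqref{eq:mid} follows from \eqref{eq:eps} by upper semicontinuity. Averaging over $\Sn$ makes $\nu$ invariant and, by concavity, preserves \eqref{eq:mid}.
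\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CD}]
Take the constants of Proposition \ref{prop:mid}, and decrease $\kappa$ so that $\kappa\,\mathrm{diam}(Y)^2\le1$. We show that $K=\kappa/8$ works.

{\bf Step 1:} Let $\mu_0,\mu_1$ be invariant probability measures on $Y$, all of whose optimal couplings are concentrated on $\{a\le d\le(1+\delta/2)a\}$ for some $a>0$. We find an invariant $\pi\in\og(\mu_0,\mu_1)$ such that
\begin{equation}\label{eq:sigma}
U_{N'}(\mu_t)\ge\sigma_{\kappa,N'}^{(1-t)}(a)U_{N'}(\mu_0)+\sigma_{\kappa,N'}^{(t)}(a)U_{N'}(\mu_1)\qquad\text{for all }t\in[0,1],\ N'\ge N .
\end{equation}

Fix a large integer $k$. A \emph{chain} is a sequence of invariant measures $\nu_0=\mu_0,\nu_1,\dots,\nu_k=\mu_1$ with $W_2(\nu_i,\nu_{i+1})=W_2(\mu_0,\mu_1)/k$ for all $i$. Chains exist, since an element of $\og(\mu_0,\mu_1)$ can be averaged over $\Sn$. By gluing, any optimal coupling of $\nu_{i-1}$ and $\nu_{i+1}$ has the form $(e_{(i-1)/k},e_{(i+1)/k})_\#\pi$ with $\pi\in\og(\mu_0,\mu_1)$. Hence it is concentrated on $\{\ell<d<(1+\delta)\ell\}$, where
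\[
\ell\coloneqq\frac{2a}{k(1+\delta/4)}\ge\frac ak .
\]
Put $\omega\coloneqq a\sqrt{\kappa/N'}\le1$, and note that $e^{x^2}\ge1/\cos x$ on $[0,1]$. By Proposition \ref{prop:mid} we can replace $\nu_i$ so as to obtain a new chain in which
\[
2\cos(\omega/k)\,U_{N'}(\nu_i)\ge U_{N'}(\nu_{i-1})+U_{N'}(\nu_{i+1})\qquad\text{for all }N'\ge N .
\]

We do this for $i=1,\dots,k-1$ in turn, and repeat this round indefinitely. For fixed $N'$, let $r_i$ be the lower limit of the bounded sequence of values of $U_{N'}(\nu_i)$ at the ends of the rounds. Then $2\cos(\omega/k)r_i\ge r_{i-1}+r_{i+1}$. It follows that
\[
r_i\ge\frac{\sin((1-i/k)\omega)}{\sin\omega}\,r_0+\frac{\sin(i\omega/k)}{\sin\omega}\,r_k .
\]
Indeed, the right-hand side and the positive sequence $\cos(i\omega/k)$ both solve the recursion with equality. If the difference of the two sides, divided by $\cos(i\omega/k)$, had a negative minimum, then this minimum would propagate to $i=0$, where the difference is zero.

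Along a subsequence of rounds the chains converge to a chain, which satisfies $U_{N'}(\nu_i)\ge r_i$ for every $N'\ge N$. This chain is induced by an invariant $\pi_k\in\og(\mu_0,\mu_1)$, for which \eqref{eq:sigma} holds at the times $i/k$. By upper semicontinuity, any limit point of $\pi_k$ as $k\to\infty$ satisfies \eqref{eq:sigma} at all times.

{\bf Step 2:} Let $\mu_0,\mu_1\ll\m$ be arbitrary invariant probability measures on $Y$. Take Lipschitz Kantorovich potentials with $\varphi(x)+\varphi'(x')\le d^2(x,x')/2$, and let $\Gamma$ be the compact set where equality holds. For $(x,x')\in\Gamma$ and $z\in Y$ we have
\[
\varphi(z)-\varphi(x)\le\tfrac12\big(d^2(z,x')-d^2(x,x')\big).
\]
So the ascending slope of $\varphi$ at $x$ is at most $d(x,x')$. Moving $z$ along a geodesic to $x'$ shows that the descending slope is at least $d(x,x')$. At an interior point where $\varphi$ is differentiable the two slopes are equal. Thus, outside an $\m$-null set, $x$ determines $d(x,x')$. The same holds for $x'$.

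An interior point of a geodesic also determines its length. If two geodesics with endpoints in $\Gamma$ and lengths $l,l'$ meet at a time $t\in(0,1)$, then by monotonicity
\[
l^2+l'^2\le(tl+(1-t)l')^2+(tl'+(1-t)l)^2=l^2+l'^2-2t(1-t)(l-l')^2,
\]
so $l=l'$.

Let $q$ be an invariant optimal coupling and put $a_k\coloneqq(1+\delta/2)^k$ for $k\in\Z$. Let $\mu_0^k,\mu_1^k$ be the marginals of the restriction of $q$ to $\{a_k\le d<a_{k+1}\}$. By duality, every optimal coupling of $\mu_0^k$ and $\mu_1^k$ is concentrated on $\Gamma$. Since the starting point determines the length, it is also concentrated on $\{a_k\le d<a_{k+1}\}$. Step 1 and homogeneity give invariant plans $\pi^k$ from $\mu_0^k$ to $\mu_1^k$ that satisfy \eqref{eq:sigma} with $a=a_k$. The part of $q$ on the diagonal is transported along constant curves.

The sum $\pi$ of all these plans belongs to $\og(\mu_0,\mu_1)$. At each time their marginals are mutually singular, so $U_{N'}(\mu_t)$ is the sum of their contributions. For $0\le l\le2a_k$ we have
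\[
\tau_{\kappa/8,N'}^{(t)}(l)\le\sigma_{\kappa/8,N'-1}^{(t)}(l)\le\sigma_{\kappa/4,N'}^{(t)}(l)\le\sigma_{\kappa,N'}^{(t)}(a_k).
\]
Summing over $k$ proves \eqref{eq:CD} for $\pi$, with $K=\kappa/8$.

{\bf Final step:} We pass to the quotient as in \cite{LV}. Probability measures on $X$ correspond to invariant probability measures on $Y$, with the same densities. This correspondence preserves $W_2$, because the projection is $1$-Lipschitz and every coupling on $X$ lifts to an invariant coupling with the same cost. Hence the projection maps $\pi$-almost every geodesic to a geodesic of $X$ of the same length. The image of $\pi$ is therefore optimal and satisfies \eqref{eq:CD}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:CD}, a rescaling of $X$ is a $CD(N-1,N)$-space. The connected space $\{y\in\R^n:|s(y)|\le1\}\times S$ is a normal cover of $X$ with deck group $\Lambda\rtimes\Sn$, where $\Lambda\cong\Z^{n-1}$. So $\pi_1(X)$ is infinite. For $n=3$ and $S=SO(3)$ we have $D=6$. For $S=SU(n)$ we have $D=n^2+n-1$, and the cover is simply connected.
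\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:jacobian}]
We first show that $Q\nabla\zeta$ is symmetric almost everywhere on $E$. Take continuous Kantorovich potentials with $\varphi'(x')-\varphi(x)\le c_\epsilon(x,x')$ and equality on $\Gamma$. Let $\hat c$ be the minimal action of $L$ in time $1/2$. Near a given point $z_0\in E$ define
\[
\Phi(z)\coloneqq\min\{\varphi(x)+\hat c(x,z):x\in Y,\ d(x,z_0)\le3\ell\}.
\]
This is a minimum of uniformly smooth functions, so it is semiconcave. For $z\in E$ near $z_0$ the minimum is attained at $T_-z$, because
\[
\varphi(x)+\hat c(x,z)+\hat c(z,T_+z)\ge\varphi'(T_+z)=\varphi(T_-z)+\hat c(T_-z,z)+\hat c(z,T_+z).
\]
By the first variation formula, the fibre derivative of $L$ at $\zeta(z)$ is a supergradient of $\Phi$ at $z$. Since $L$ is preserved by parallel transport, the covariant derivative of this field is $Q\nabla\zeta$. By Alexandrov's theorem \cite[Theorem 14.1]{Villani}, it equals the symmetric Hessian of $\Phi$ at almost every density point of $E$.

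Fix such a point $z$, in the interior of $Y$, at which $\zeta$ is differentiable. We use a parallel orthonormal frame along $\gamma_t\coloneqq T_t(z)$. In this frame $Q$ is constant. The numbers $v_0$ and $\dot s$ are also constant along $\gamma$. The matrix $A_t\coloneqq\mathrm dT_t(z)$ satisfies
\[
A''+RA=0,\qquad A_0=I,\qquad A_0'=\nabla\zeta,
\]
where $R$ is the Jacobi operator. It is invertible for $|t|<1/2$, since $T_t$ is bi-Lipschitz on $E$ and $z$ is a density point. So $B\coloneqq A'A^{-1}$ satisfies $B'=-B^2-R$.

If $w=0$, then $R=0$. Otherwise the symmetric operator $R$ takes values in $W\coloneqq w^\perp\cap TS$. The function $L$ and the vector $\zeta$ are preserved by the orthogonal group of $W$, so $Q$ preserves $W$ and acts on it as a scalar. In both cases $Q$ commutes with $R$. Thus $\hat B\coloneqq Q^{1/2}BQ^{-1/2}$ also satisfies $\hat B'=-\hat B^2-R$. It is symmetric at $t=0$, and hence for all $t$. Let $\beta_t$ be its Hilbert--Schmidt norm, and define $\beta(z)\coloneqq\beta_0$.

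Under the hypothesis of (ii), $G$ does not depend on the variables with indices $0$ and $j$ in a neighbourhood of $v$. Hence $Qe=2\epsilon e$ for $e$ tangent to the $j$-slice. Since $Q\ge2\epsilon I$, we get
\[
|\nabla_e\zeta|=|B_0e|\le(2\epsilon)^{-1/2}|Q^{1/2}B_0e|=|\hat B_0e|\le\beta|e| .
\]
This proves (ii).

For (i), put $\phi(t)\coloneqq\log h(s(\gamma_t))$ and $\psi(t)\coloneqq\eta\Psi(\gamma_t)$. Up to an additive constant, $\log J_t=\log\det A_t+\phi-\psi$. Therefore
\[
(\log J)'=\tr B+\phi'-\psi',\qquad
(\log J)''=-\beta_t^2-\mathrm{Ric}(\gamma',\gamma')-\frac{\alpha\pi^2}4\dot s^2-\frac{\phi'^2}\alpha-\psi'' .
\]
Since $N=D+2\alpha$ and $(\tr B)^2\le D\beta_t^2$, the Cauchy--Schwarz inequality gives
\[
\frac{((\log J)')^2}N\le\frac{D\beta_t^2}{D+\alpha/2}+\frac{\phi'^2}\alpha+\frac{2\psi'^2}\alpha .
\]
Moreover $\mathrm{Ric}(\gamma',\gamma')\ge cv_0^2$ and $\psi'^2+|\psi''|\le C\eta\ell^2$. Hence $u\coloneqq J^{1/N}$ satisfies
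\[
Nu''/u\le-c\,(\beta_t^2+v_0^2+\dot s^2)+C\eta\ell^2 .
\]

The Riccati equation gives $|\beta_t'|\le\beta_t^2+Cv_0^2$ for almost every $t$. So $b_t\coloneqq\min\{1,\beta_t\}$ satisfies $|b_t'|\le b_t+Cv_0^2$, and Gronwall's lemma yields $b_0\le2b_t+Cv_0^2$. Consequently $\Theta(z)\le C(\beta_t^2+v_0^2+\dot s^2)$ for all $|t|<1/2$. For suitable $c_1$ and $C_1$ we obtain
\[
u''\le-ku,\qquad\text{where }k\coloneqq\tfrac8N\big(c_1\Theta(z)-C_1\eta\ell^2\big)\le1 .
\]
The even part of $u$ is positive, satisfies the same inequality, and has value $1$ and derivative $0$ at the origin. By Sturm comparison and continuity at the endpoints,
\[
\tfrac12\big(u(-\tfrac12)+u(\tfrac12)\big)\le\cos(\sqrt k/2)\le e^{-k/8},
\]
where the cosine is read as $\cosh(\sqrt{-k}/2)$ if $k<0$. Taking the $N$th power proves (i).
\end{proof}

\section{Covering spaces}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
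Take $n=3$ and $S=SO(3)$, so that $Y\to X$ is a six-sheeted cover. The lifted distance is $d$ and the lifted measure is a multiple of $\m$. We show that, for small $\eta>0$, there is $k>0$ such that $Y$ is not a $CD(-k,\infty)$-space. Since $X$ is positively curved by Theorem \ref{thm:CD}, the theorem then follows by multiplying the distance by a small constant.

Normalise $\m$ by a factor independent of $\eta$ so that the measures $\m_\Lf$ are probability measures. The $2$-slices are the fibres of the map $P\coloneqq(y_1,y_3)\colon Y\to\R^2/\Z^2$. The $\m_\Lf$-average of $\Psi$ on the fibre over $(t,-t)$ is
\[
\cos4\pi t+2b\cos2\pi t,\qquad\text{where }b\coloneqq\int\cos(2\pi s)\dd\m_\Lf .
\]
This function is periodic and not constant, so it is strictly concave on some interval.

Let $B$ be a small square centred at the origin. Let $\mu^t$ be the normalised restriction of $h\,\vol$ to $P^{-1}(B+(t,-t))$, and put $g(t)\coloneqq\int\Psi\dd\mu^t$. We can fix $t$, then $r\in(0,1/10)$, and then $B$ of side less than $r$, so that
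\begin{equation}\label{eq:concave}
g(t)>\tfrac12\big(g(t-r)+g(t+r)\big).
\end{equation}

The translation by $2r(1,0,-1)$ maps $\mu^{t-r}$ to $\mu^{t+r}$, so their $W_2$-distance is at most $2r$. On the union of their supports, $y_1$ and $y_3$ lift to real $1$-Lipschitz functions. The means of these functions change by $2r$ and $-2r$. Hence every optimal coupling changes $y_1$ by exactly $2r$, changes $y_3$ by exactly $-2r$, and has $d=2r$ almost everywhere. It follows that every midpoint $\nu$ satisfies $P_\#\nu=P_\#\mu^t$. Jensen's inequality on each slice gives
\[
\Ent(\nu)\ge-\log|B|-\int\Big(\log\int e^{-\eta\Psi}\dd\m_\Lf\Big)\dd P_\#\mu^t=-\log|B|+\eta g(t)+O(\eta^2).
\]
On the other hand, $\Ent(\mu^{t\pm r})=-\log|B|+\eta g(t\pm r)$. By \eqref{eq:concave}, for small $\eta>0$ the entropy of every midpoint exceeds the mean of the entropies of the endpoints by a fixed positive amount. This excludes $CD(-k,\infty)$ for small $k>0$.
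\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:approx}]
The space $X$ is compact and locally contractible. By Sormani and Wei \cite[Theorem 3.4]{SW}, every compact length space $Z$ that is close enough to $X$ has a connected normal cover $\tilde Z$ whose deck group surjects onto $\pi_1(X)$. In particular $\tilde Z$ is unbounded.

Suppose that $Z$ is an essentially non-branching $CD(K',N')$-space with $K'>0$ and $N'<\infty$. Then $W_2$-geodesics between absolutely continuous measures are unique \cite{CM}. So $Z$ satisfies the strong entropic curvature-dimension condition $CD^e(K',N')$ by \cite[Theorem 3.12]{EKS}. For geodesic spaces this condition is equivalent to its local version \cite[Theorem 3.14]{EKS}, and hence it holds on $\tilde Z$. For $K'>0$ it bounds the diameter \cite[Section 3]{EKS}, which is a contradiction.
\end{proof}

The last proof is a discrete form of the mean curvature comparison for parallel hypersurfaces. In an infinite cyclic cover these hypersurfaces project injectively to $X$, so that the curvature condition is needed only on $X$ itself.

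\begin{proof}[Proof of Theorem \ref{thm:bochner}]
Suppose that $f\colon X\to\R/\Z$ is not homotopic to a constant. Let $\tilde X$ be a component of $\{(x,u)\in X\times\R:f(x)=u\bmod1\}$. It is an infinite cyclic cover of $X$, and a generator $g$ of the deck group increases $u$ by a positive integer. We lift the length metric and the measure to $\tilde X$, writing $\tilde d$ and $\m$. Then $\tilde X$ is proper and geodesic.

By uniform continuity there is a small $r>0$ such that $u$ changes by less than $1$ along curves of length at most $10r$. Let $b$ be the distance function from $\{u\le0\}$. This set contains the closed $10r$-neighbourhood of its image under $g^{-1}$. Hence
\[
b(gx)\ge b(x)+10r\qquad\text{whenever }b(x)>0 .
\]
In particular $b$ takes all positive values. If $x$ and $x'$ lie in a band $\{a\le b\le a+3r\}$ with $a>0$, then $\tilde d(x,g^jx')\ge7r$ for all $j\ne0$. This has three consequences. The band projects injectively to $X$. The function $b$ is $1$-Lipschitz on its image for the distance of $X$. Finally, any geodesic of length $2r$ in $X$ between the images of $x$ and $x'$ lifts to a geodesic from $x$ to $x'$.

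For $k\ge1$ let $Z_k\coloneqq\{kr<b\le(k+1)r\}$. For a compact set $A\subset Z_{k+1}$ define the compact set
\[
PA\coloneqq\{z:\tilde d(x,z)=b(x)-b(z)=r\text{ for some }x\in A\}\subset Z_k .
\]
Note that $P\{x\}$ is never empty. Put
\[
\lambda_k\coloneqq\inf\{\m(PA)/\m(A):A\subset Z_{k+1}\text{ compact},\ \m(A)>0\}.
\]
The sequence $(\lambda_k)$ is bounded. Indeed, $\m(Z_k)\le\m(X)$, while $Z_{k+1}$ contains a closed ball of radius $r/3$, and such balls have measure bounded from below.

Let $A\subset Z_{k+2}$ be compact with $\m(A)>0$, and let $\mu_0\coloneqq\m|_A/\m(A)$. Let $\mu_1$ be any probability measure that can be coupled to $\mu_0$ by pairs $(x,x')$ with $x'\in PP\{x\}$. Such measures exist by measurable selection. We regard $\mu_0$ and $\mu_1$ as measures on $X$. Their $W_2$-distance is at most $2r$, and the means of $b$ differ by $2r$. So every optimal coupling satisfies $d(x,x')=b(x)-b(x')=2r$ almost everywhere. Hence every midpoint $\nu$ is concentrated on the image of $PA$, and Jensen's inequality gives
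\begin{equation}\label{eq:PA}
\m(PA)^{1/N}\ge U_N(\nu).
\end{equation}

Approximating $\mu_1$ by absolutely continuous measures and using upper semicontinuity, we obtain from \eqref{eq:CD} a midpoint with $U_N(\nu)\ge\frac12U_N(\mu_0)=\frac12\m(A)^{1/N}$. Thus $\lambda_{k+1}\ge2^{-N}$ for all $k\ge1$.

Now let $k\ge2$. Every compact $A'\subset A$ satisfies $\m(PPA')\ge\lambda_k\lambda_{k+1}\m(A')$. By Lemma \ref{lem:hall} we can therefore choose $\mu_1$ with density at most $(\lambda_k\lambda_{k+1}\m(A))^{-1}$. Then $U_N(\mu_1)\ge(\lambda_k\lambda_{k+1}\m(A))^{1/N}$. Put $\tau\coloneqq\tau_{K,N}^{(1/2)}(2r)$, which is greater than $1/2$ because $K>0$. Combining \eqref{eq:CD} and \eqref{eq:PA}, and taking the infimum over $A$, we get
\[
\lambda_{k+1}^{1/N}\ge\tau\big(1+(\lambda_k\lambda_{k+1})^{1/N}\big)\ge2\tau(\lambda_k\lambda_{k+1})^{1/(2N)} .
\]
Hence $\lambda_{k+1}\ge(2\tau)^{2N}\lambda_k$ for all $k\ge2$. This contradicts the boundedness of $(\lambda_k)$.

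If $X$ is semi-locally simply connected, then $\pi_1(X)$ is finitely generated and every homomorphism $\pi_1(X)\to\Z$ is induced by a map to $\R/\Z$. This gives the last assertion.
\end{proof}

\end{document}
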